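\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\textsc{Non-Gaussian processes and typical automorphisms with spectrum on an independent set}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be an ergodic stationary sequence whose spectral measure is continuous and carried by $K\cup(-K)$, where $K$ is a compact independent subset of the circle. Then $X$ is Gaussian if $K$ is a Kronecker set (Foia\c{s} and Str\u{a}til\u{a}) or a Helson set (Parreau). We prove that independence alone is not enough: $X$ can be mixing, with finite moments of every order below four, and with a marginal law arbitrarily close to that of a fair coin. The exponent four is optimal for such an approximation. We also prove that the entire spectrum of a typical measure-preserving automorphism, and of a typical mixing one, is carried by an independent set and its reflection. The proofs use the description of the spectrum of a subordinated Gaussian field by random walks on the dual group.

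\textbf{AMS classification -- }Primary 37A30; Secondary 60G10, 60G15, 43A46

\textbf{Running Title -- }\textsc{spectra on independent sets}
\end{abstract}

\section{Introduction}

Let $\T=\R/\Z$ and $e(x)=e^{2\pi ix}$. Let $X=\{X_n:n\in\Z\}$ be a real, centered, square-integrable and strictly stationary sequence, with spectral measure $\sigma$ given by
\[
\E[X_nX_0]=\int_\T e(nx)\,\sigma(dx),\qquad n\in\Z .
\]
A set $K\subset\T$ is \textit{independent} if $n_1x_1+\dots+n_mx_m\neq0$ whenever $x_1,\dots,x_m$ are distinct points of $K$ and the integers $n_i$ are not all zero. Our purpose is to decide whether the hypothesis
\begin{equation}
\begin{array}{c}
X\text{ is ergodic, and }\sigma\text{ is continuous and carried by }K\cup(-K),\\
\text{where }K\text{ is compact and independent,}
\end{array}
\label{H}
\end{equation}
forces $X$ to be Gaussian.

There is a good reason to expect that it does. A product of harmonics has non-zero mean only if the frequencies add up to zero. On $K\cup(-K)$ they can do so only by cancelling in pairs, which is the pattern of Wick's formula. Foia\c{s} and Str\u{a}til\u{a} \cite{FS} proved in 1968 that $X$ is Gaussian when $K$ is a \textit{Kronecker set}, that is, when every continuous unimodular function on $K$ is a uniform limit of characters. Lema\'nczyk, Parreau and Thouvenot \cite{LPT} treated certain unions of such sets. The strongest published result that we know is due to Parreau \cite{Pa}. It gives the same conclusion when $K$ is an independent \textit{Helson set}, meaning that every continuous function on $K$ is the sum of an absolutely convergent Fourier series. Parreau also shows that the Helson assumption can be exchanged for Carleman's condition on the moments. These results leave open whether (\ref{H}) suffices by itself.

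We show that it does not. There are mixing sequences satisfying (\ref{H}) for which $X_0$ is as close as we please to a fair $\pm1$ variable, in $L^p$ for any given $p<4$. This is false for $p=4$.

\bigskip

A second motivation is the question of how much algebraic structure the spectrum of a dynamical system must have. The eigenvalues of an ergodic automorphism form a group, and Kolmogorov conjectured that the maximal spectral type always dominates its convolution square. Katok and Stepin \cite{KS} gave a counterexample. For a typical automorphism, Stepin \cite{St} proved that the convolution powers are mutually singular, del Junco and Lema\'nczyk \cite{dJL} extended this to convolutions of the spectral types of different powers, and Ageev \cite{Ag1} showed that the Cartesian powers have the smallest possible multiplicities. Mixing examples of the last property are in \cite{Ag2} and \cite{Ry}; see \cite{KL} for a survey. All these statements concern \textit{almost every} tuple of frequencies. We prove that, for a typical automorphism, deleting one null set of frequencies removes \textit{every} integer relation except the symmetry $x\mapsto-x$. The same holds for a typical mixing automorphism. To our knowledge, no automorphism with this property was previously known.

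\bigskip

Our method starts from an idea of Marinucci and Peccati \cite{MP}. They expand a function of a stationary Gaussian field in Hermite polynomials, read the spectrum of the $m$th term as the law of an $m$-step random walk on the dual group, and decide Gaussianity by examining the paths that end at a given frequency. In this language, if $\{G_n\}$ is a standard stationary Gaussian sequence with spectral measure $\nu$, the subordinated sequence $\{e^{itG_n}\}$ has spectral measure
\begin{equation}
\sum_{m\geq0}e^{-t^2}\frac{t^{2m}}{m!}\,\nu^{*m}.
\label{poisson}
\end{equation}
This is the law of the walk after about $t^2$ steps. The limit theorems of \cite{MP} hold when many paths share each endpoint. We go to the opposite extreme and put $\nu$ on an independent set and its reflection, so that a frequency determines the length of the path leading to it. The identity $e^{itG}e^{itG}=e^{2itG}$ suggests that the frequencies $x,y,z$ of these three sequences are tied by $x+y=z$. However, for large $t$ and outside sets of small spectral mass, $x$ and $y$ have length about $t^2$ while $z$ has length about $4t^2$. The relation is then excluded by the triangle inequality. We remove all relations by repeating this device, within the scheme of approximation by conjugation of Anosov and Katok \cite{AK}.

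\bigskip

Section \ref{S:setting} fixes the notation, and Section \ref{S:results} contains the statements. The Gaussian tools are collected in Section \ref{S:chaos}, and the main construction is carried out in Section \ref{S:removal}. Sections \ref{S:process} and \ref{S:typical} prove the two theorems. Section \ref{S:moments} shows that the exponents are optimal.

\section{General setting\label{S:setting}}

For $x\in\T$, $\|x\|$ is the distance from $x$ to $0$. A measure is \textit{Rajchman} if its Fourier transform tends to zero at infinity. Such a measure has no atoms, and its restrictions to Borel sets are Rajchman.

We work on a standard non-atomic probability space. The spaces $L^p$ are complex, and $L_0^2$ consists of the centered elements of $L^2$. We identify an automorphism $\tau$ with the operator $f\mapsto f\circ\tau$, and write $\mathbb{A}$ for the group of these operators. They preserve products, laws and all $L^p$ norms. For $T\in\mathbb{A}$, let $E_T(\cdot)$ be its spectral projections, and set $\sigma_{T,f}(\cdot)=\|E_T(\cdot)f\|_2^2$. Thus $\langle T^nf,f\rangle=\int e(nx)\,\sigma_{T,f}(dx)$, and
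\begin{equation}
\sigma_{T,f}(\T\setminus F)\leq\|f-g\|_2^2\qquad\text{if }\sigma_{T,g}\text{ is carried by }F.
\label{mass}
\end{equation}
Fix an orthonormal basis $\{u_i:i\geq1\}$ of $L_0^2$. The probability measure $\sigma_T=\sum_i2^{-i}\sigma_{T,u_i}$ represents the \textit{maximal spectral type} of $T$ on $L_0^2$. We say that $T$ has \textit{independent spectrum} if $\sigma_T$ is carried by $K\cup(-K)$ for some independent Borel set $K$. The set $\mathbb{I}$ of such automorphisms is invariant under conjugation.

\bigskip

The weak operator topology makes $\mathbb{A}$ a Polish group; let $d_0$ be a complete compatible metric. On the set $\mathbb{M}$ of mixing automorphisms we use the topology of Alpern and Tikhonov \cite{Al,Ti}, given by
\[
d_1(S,T)=d_0(S,T)+\sup_{n\in\Z}\sum_{i,j}2^{-i-j}\left|\langle(S^n-T^n)u_i,u_j\rangle\right| .
\]
Convergence for $d_1$ means that the correlations $\langle T^nf,g\rangle$ converge uniformly in $n$, for all $f,g$ in $L_0^2$ or in a dense subspace of it. Hence conjugation by a fixed element of $\mathbb{A}$ is a homeomorphism of $\mathbb{M}$. The metric $d_1$ is complete, because a uniform limit of sequences that vanish at infinity also vanishes at infinity.

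\bigskip

We call $F\subset\T$ \textit{free} if the equation
\begin{equation}
n_1x_1+\dots+n_mx_m=0
\label{rel}
\end{equation}
has no solution with $m\geq1$, non-zero integers $n_i$, and points $x_i\in F$ such that $x_i\neq\pm x_j$ for $i\neq j$. If $K$ is independent, then $K\cup(-K)$ is free. Conversely, if $F$ is free, then
\begin{equation}
K=(F\cup(-F))\cap[0,1/2]
\label{K}
\end{equation}
is independent, and $F\subset K\cup(-K)$.

We call $F$ \textit{$k$-free} if (\ref{rel}) has no solution in $F$ with $1\leq m\leq k$, $0<|n_i|\leq k$, and $\|x_i\pm x_j\|\geq1/k$ for both signs and all $i\neq j$. These conditions are closed and involve finitely many equations. Therefore \textit{every compact $k$-free set has a compact $k$-free neighborhood.} Moreover, if $F_k$ is $k$-free for each $k$, then $\bigcup_l\bigcap_{k\geq l}F_k$ is free.

\begin{lemma}
\label{L:Gdelta}Let $\mathbb{O}_k$ be the set of $T\in\mathbb{A}$ such that $\sigma_T(O)>1-2^{-k}$ for some open set $O$ with $k$-free closure. Then $\mathbb{O}_k$ is open in $\mathbb{A}$, and $\mathbb{I}=\bigcap_k\mathbb{O}_k$. For $T\in\mathbb{I}$, the set $K$ can be taken to be a countable union of compact sets.
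\end{lemma}

\begin{proof}
The Fourier coefficients of $\sigma_T$ are continuous in $T$. Hence $T\mapsto\sigma_T(O)$ is lower semicontinuous, and $\mathbb{O}_k$ is open. If $T\in\bigcap_k\mathbb{O}_k$, with corresponding open sets $O_k$, then the free set $\bigcup_l\bigcap_{k\geq l}\overline{O_k}$ carries $\sigma_T$ by the Borel--Cantelli lemma. Conversely, a free Borel set that carries $\sigma_T$ contains a compact set of mass greater than $1-2^{-k}$, and this set has a compact $k$-free neighborhood.
\end{proof}

\section{Processes and automorphisms with independent spectrum (statements)\label{S:results}}

The first theorem says that (\ref{H}) is compatible with an arbitrarily small perturbation of any centered marginal law.

\begin{theorem}
\label{T:process}Let $Y$ be a real centered random variable. Put $r=4$ if the law of $Y$ is symmetric, and $r=3$ otherwise. Suppose that $Y\in L^p$ with $2\leq p<r$, and let $\varepsilon>0$. Then there exist a mixing automorphism $T$, a real centered variable $X_0$ and a compact independent set $K$ such that:
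\begin{enumerate}
\item the spectral measure of $X_n=T^nX_0$ is Rajchman and is carried by $K\cup(-K)$;
\item $\|X_0-Y'\|_p<\varepsilon$ for some $Y'$ with the same law as $Y$;
\item $X_0\in L^q$ for every $q<r$.
\end{enumerate}
\end{theorem}

Take for $Y$ a fair $\pm1$ variable. Since limits of Gaussian laws are Gaussian, $X_0$ is not Gaussian when $\varepsilon$ is small. This answers the question of the introduction.

\begin{corollary}
\label{C:no}There is a mixing non-Gaussian sequence that satisfies (\ref{H}) and has finite moments of every order less than four.
\end{corollary}

The second theorem concerns all the functions of a system at once.

\begin{theorem}
\label{T:typical}The automorphisms with independent spectrum form a dense $G_\delta$ subset of $\mathbb{A}$. The mixing ones among them form a dense $G_\delta$ subset of $(\mathbb{M},d_1)$.
\end{theorem}

\textbf{Remarks -- }(a) (\textit{Bridges}) Let $T\in\mathbb{I}$. Since $\sigma_T(\{0\})=0$, $T$ is ergodic. An atom of $\sigma_T$ at $x$ would produce another at $2x$, so $\sigma_T$ is continuous. Independent samples $\zeta_1,\dots,\zeta_m$ from $\sigma_T$ are thus almost surely distinct up to sign. On this event, for positive integers $k_i$, the point $\sum_ik_i\zeta_i$ determines $m$ and the pairs $(k_i,\zeta_i)$ up to order. This recovers the singularity theorems of \cite{St} and \cite{dJL} quoted above. It also shows that almost every bridge of length $m$ of the walk with step law $\sigma_T$ consists of $m!$ paths, which is the strong convolution singularity property of \cite{KL}.

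(b) For a measure, being carried by a free set is strictly stronger than the properties in (a). Take disjoint Cantor sets $K_1,K_2$ with independent union, a homeomorphism $\phi:K_1\to K_2$, and a variable $\zeta$ with continuous law on $K_1$. Average the laws of $\pm\zeta$, $\pm\phi(\zeta)$ and $\pm(\zeta+\phi(\zeta))$. The resulting measure has the properties in (a), yet every set that carries it contains a triple $x,y,x+y$.

(c) Apply Theorem \ref{T:typical} to a centered $\pm1$-valued function. We obtain a \textit{bounded} mixing sequence whose spectral measure is carried by $K\cup(-K)$, where $K$ is an independent countable union of compact sets. Thus, without compactness, no integrability assumption implies Gaussianity.

\bigskip

For compact $K$, integrability does impose constraints. The next statement is close to the moment result of \cite{Pa}, and we claim no novelty for its method.

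\begin{proposition}
\label{P:moments}Assume (\ref{H}).
\begin{enumerate}
\item If $X_0\in L^3$, then $\E X_0^3=0$.
\item If $X_0\in L^4$, then $\E X_0^4=3(\E X_0^2)^2$.
\item If $X_0\in L^q$ for every $q<\infty$, then $X$ is Gaussian.
\end{enumerate}
\end{proposition}

Consequently Theorem \ref{T:process} fails at $p=3$ whenever $\E Y^3\neq0$, and at $p=4$ whenever $\E Y^4\neq3(\E Y^2)^2$. Both values of $r$ are therefore optimal.

\section{Ancillary results about Wiener chaos\label{S:chaos}}

We write $H_m$ for the monic Hermite polynomials of the standard Gaussian law. We use freely that polynomials are dense in Gaussian $L^p$ spaces, and that all $L^p$ norms are equivalent on a fixed Wiener chaos ($p<\infty$). For these facts and for multiple Wiener--It\^o integrals, see \cite{Ja}.

\bigskip

\textit{One variable -- }Formula (\ref{poisson}) says that, in $L^2$, the variable $e^{itG}$ lives in the chaoses of order about $t^2$. We need the following $L^p$ version.

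\begin{lemma}
\label{L:degree}Let $G$ be a standard Gaussian variable, $2\leq p<\infty$, $p'=p/(p-1)$ and $\eta,\varepsilon\in(0,1)$. For every real $t$ with $|t|$ large enough, there are polynomials
\[
P\in\mathrm{span}\left\{H_m:m\leq(1+\eta)\tfrac{p}{2}t^2\right\},\qquad
Q\in\mathrm{span}\left\{H_m:m\geq(1-\eta)\tfrac{p'}{2}t^2\right\}
\]
such that $\|P(G)-e^{itG}\|_p<\varepsilon$ and $\|Q(G)-e^{itG}\|_p<\varepsilon$.
\end{lemma}

\begin{proof}
Put $w(x)=e^{-x^2/(2p)}$ and $\phi_t(x)=e^{itx}w(x)$. For any $g$, the norm $\|g(G)\|_p$ is a constant multiple of $\|gw\|_{L^p(dx)}$.

For $s>0$, let $\psi_m$ be the function $H_m(x/\sqrt s)e^{-x^2/(4s)}$, normalized in $L^2(dx)$. These functions form an orthonormal basis, and
\[
\mathcal{H}\psi_m=\frac{m+1/2}{s}\,\psi_m,\qquad\text{where }\mathcal{H}=-\frac{d^2}{dx^2}+\frac{x^2}{4s^2}.
\]
In particular $\|\psi_m'\|_2^2\leq(m+1/2)/s$. From $\|\psi_m\|_\infty^2\leq2\|\psi_m\|_2\|\psi_m'\|_2$ and interpolation, we get $\|\psi_m\|_{L^p(dx)}\leq C(m+1)^{1/4}$.

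For a Schwartz function $\chi$,
\[
(\mathcal{H}-t^2)(e^{itx}\chi)=e^{itx}(\mathcal{H}\chi-2it\chi').
\]
Four applications give $\|(\mathcal{H}-t^2)^4\phi_t\|_2\leq Ct^4$ for $|t|\geq1$. If $|t|$ is large and $|m-st^2|>\eta st^2$, then $|(m+1/2)/s-t^2|\geq c(m+t^2)$, and so $|\langle\phi_t,\psi_m\rangle|\leq C(m+t^2)^{-2}$. The constants depend only on $p,s,\eta$. It follows that
\begin{equation}
\sum_{m:\,|m-st^2|>\eta st^2}|\langle\phi_t,\psi_m\rangle|\,\|\psi_m\|_{L^p(dx)}\longrightarrow0\qquad\text{as }|t|\to\infty .
\label{tail}
\end{equation}

First take $s=p/2$. Then $\psi_m/w$ is a polynomial of degree $m$, and (\ref{tail}) shows that we may choose
\[
P=w^{-1}\sum_{m\leq(1+\eta)st^2}\langle\phi_t,\psi_m\rangle\psi_m .
\]
Next take $s=p'/2$, put $m_0=(1-\eta)st^2$, and define
\[
g=w^{-1}\Big(\phi_t-\sum_{m<m_0}\langle\phi_t,\psi_m\rangle\psi_m\Big).
\]
By (\ref{tail}), $\|g(G)-e^{itG}\|_p<\varepsilon/2$ for large $|t|$. Since $1/p+1/p'=1$, the function $w\psi_m$ is $e^{-x^2/2}$ times a polynomial of degree $m$. Hence $\E[g(G)H_m(G)]=0$ for $m<m_0$. Now keep $t$ fixed, and take polynomials converging to $g$ in Gaussian $L^p$. Their Hermite coefficients of order less than $m_0$ tend to zero. Deleting these terms gives $Q$.
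\end{proof}

\textit{A Gaussian automorphism -- }Rudin \cite{Ru} proved that some Rajchman probability measure on $\R$ has a compact support that is linearly independent over $\mathbb{Q}$. Choose distinct points $x_0,x_1$ of this support. Restrict the measure to a small closed interval centered at $x_0$ and not containing $x_1$, normalize it, and take its image under $x\mapsto(x-x_0)/x_1$ modulo $1$. We obtain a Rajchman probability measure $\gamma$ on $\T$ whose support $B$ satisfies
\begin{equation}
0\in B,\qquad B\setminus\{0\}\text{ is independent.}
\label{B}
\end{equation}
The set $B$ has no isolated points and contains no interval, so it is a Cantor set.

Let $W=(W_1+iW_2)/\sqrt2$, where $W_1,W_2$ are independent real Gaussian random measures with control $\gamma$. We take our probability space to be generated by $W$. If $W'$ has the same law as $W$ and generates the same $\sigma$-field, then a unique element of $\mathbb{A}$ sends $W$ to $W'$. In particular, we define $U\in\mathbb{A}$ by
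\[
U\int h(x)\,W(dx)=\int e(x)h(x)\,W(dx),\qquad h\in L^2(\gamma).
\]

A \textit{cell} is a non-empty subset of $B$ that is open and closed in $B$ and does not contain $0$. Cells have positive measure, and every neighborhood of $0$ contains infinitely many disjoint cells. For a cell $C$, put $G_C=W_1(C)/\sqrt{\gamma(C)}$.

A \textit{frame} is a finite list $B_1,\dots,B_d$ of disjoint cells. A \textit{label} on this frame is a vector $\lambda\in\{-1,0,1\}^d$, and its \textit{length} is $|\lambda|=\sum_j|\lambda_j|$. We attach to it a random variable and a compact set of frequencies:
\[
Z^\lambda=\prod_{\lambda_j=1}W(B_j)\prod_{\lambda_j=-1}\overline{W(B_j)},\qquad
\Sigma(\lambda)=\Big\{\sum_j\lambda_jb_j:b_j\in B_j\Big\}.
\]
For a set $\Lambda$ of labels on one frame, let $\mathcal{E}(\Lambda)$ be the linear span of the $Z^\lambda$, $\lambda\in\Lambda$, and let $\Sigma(\Lambda)=\bigcup_{\lambda\in\Lambda}\Sigma(\lambda)$. The members of the spaces $\mathcal{E}(\Lambda)$ are called \textit{elementary}.

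If the cells of a frame are subdivided, each $Z^\lambda$ becomes a sum of variables $Z^\mu$ with $|\mu|=|\lambda|$, and $\Sigma(\lambda)$ is the union of the corresponding sets $\Sigma(\mu)$. Thus finitely many elementary variables can always be written on a common frame.

\begin{lemma}
\label{L:labels}The following properties hold.
\begin{enumerate}
\item If $\lambda\neq\mu$ are labels on one frame, then $\langle U^nZ^\lambda,Z^\mu\rangle=0$ for every $n$. For $f\in\mathcal{E}(\Lambda)$, the measure $\sigma_{U,f}$ is carried by $\Sigma(\Lambda)$.
\item Elementary variables are dense in $L^2$, and $U$ is mixing.
\item Let $C$ be a cell, $m\geq0$ and $p<\infty$. As the mesh of a partition of $C$ into cells tends to zero, so does the $L^p$ distance from $H_m(G_C)$ to the span of the $Z^\xi$, where $\xi$ runs over the labels of length $m$ on that partition.
\item Let $\lambda_1,\dots,\lambda_m$ be labels on one frame and $x_i\in\Sigma(\lambda_i)$. If $\sum_in_ix_i=0$ in $\T$, with $n_i\in\Z$, then $\sum_in_i\lambda_i=0$ in $\Z^d$.
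\end{enumerate}
\end{lemma}

\begin{proof}
The restrictions of $W$ to disjoint cells are independent, and their laws are invariant under multiplication by unimodular constants. This gives the orthogonality in Point 1, and also
\begin{equation}
\langle U^nZ^\lambda,Z^\lambda\rangle=\prod_{j:\lambda_j\neq0}\int_{B_j}e(n\lambda_jx)\,\gamma(dx).
\label{walk}
\end{equation}
So $\sigma_{U,Z^\lambda}$ is proportional to the law of a walk that makes one step in each of the sets $\lambda_jB_j$, $\lambda_j\neq0$. Point 1 follows.

Since $\gamma$ has no atoms, the indicators of products of $m$ disjoint cells span a dense subspace of $L^2(\gamma^{\otimes m})$. The density in Point 2 therefore follows from the Wiener--It\^o expansion. For $\lambda\neq0$, the product (\ref{walk}) tends to zero as $|n|\to\infty$, so $U$ is mixing.

The variable $H_m(G_C)$ is the multiple integral, with respect to $W_1$, of a constant kernel on $C^m$. Given a partition, delete from $C^m$ the boxes in which some cell is repeated. The resulting integral is a combination of the $Z^\xi$ with $|\xi|=m$. It converges to $H_m(G_C)$ in $L^2$, and hence in $L^p$. This is Point 3.

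For Point 4, write $x_i=\sum_j\lambda_{ij}b_{ij}$ with $b_{ij}\in B_j$. By (\ref{B}), each point $b$ has total coefficient zero in $\sum_{i,j}n_i\lambda_{ij}b_{ij}$. Adding these coefficients over $b\in B_j$ gives $\sum_in_i\lambda_{ij}=0$.
\end{proof}

\section{Removing the relations\label{S:removal}}

A set $\Lambda$ of labels on a frame is \textit{odd} if there is a set $J$ of indices such that $\sum_{j\in J}|\lambda_j|$ is odd for every $\lambda\in\Lambda$. We say that $\Lambda$ is \textit{$p$-admissible} if $0\notin\Lambda$ and
\[
\text{either }2\leq p<3,\qquad\text{or }2\leq p<4\text{ and }\Lambda\text{ is odd.}
\]
Oddness and admissibility are preserved when cells are subdivided. They are also preserved when new cells are appended to the frame and each $\lambda$ is replaced by some \textit{extensions} $(\lambda,\xi)$.

A \textit{circuit} is a minimal linearly dependent subset $\{\lambda_1,\dots,\lambda_m\}$ of $\Lambda$ with $m\geq3$. Two non-zero labels are proportional only if they agree up to sign. Hence every linearly dependent family of non-zero labels that are distinct up to sign contains a circuit. A circuit satisfies a relation $\sum_in_i\lambda_i=0$ with non-zero integers $n_i$, and this relation is unique up to a factor. We number its elements so that $|n_1|$ is minimal, and set
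\[
\kappa=\frac{|n_2|+\dots+|n_m|}{|n_1|}.
\]

\begin{lemma}
\label{L:circuit}For every circuit of a $p$-admissible set we have $\kappa>p-1$. Moreover, there is $v\in\R^d$ such that $|v\cdot\lambda_1|=\kappa$ and $|v\cdot\lambda_i|=1$ for $i\geq2$.
\end{lemma}

\begin{proof}
We have $\kappa\geq m-1$. This proves the inequality if $p<3$ or $m\geq4$. Suppose that $\Lambda$ is odd and $m=3$. In each coordinate, the number of non-zero entries among $\lambda_1,\lambda_2,\lambda_3$ is $0$, $2$ or $3$. The sum of these numbers over $J$ is odd, so one of them is $3$. Thus $\pm n_1\pm n_2\pm n_3=0$ for some choice of signs. The largest $|n_i|$ is then the sum of the other two, and $\kappa\geq3>p-1$.

Finally, $\lambda_2,\dots,\lambda_m$ are linearly independent, so we can solve $v\cdot\lambda_i=\mathrm{sgn}\,n_i$ for $i\geq2$. The relation gives $|v\cdot\lambda_1|=\kappa$.
\end{proof}

The next lemma is the central step. It breaks every circuit, while changing $U$ and the frequencies arbitrarily little.

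\begin{lemma}
\label{L:step}Let $\Lambda$ be a $p$-admissible set on the frame $B_1,\dots,B_d$, let $\varepsilon>0$, and let $\mathcal{N}$ be a neighborhood of $U$ in $\mathbb{M}$. There exist $V\in\mathbb{A}$ and a set $\Lambda'$ of extensions of the labels in $\Lambda$ to a larger frame, such that:
\begin{enumerate}
\item $V^{-1}UV\in\mathcal{N}$;
\item for $\lambda\in\Lambda$, the $L^p$ distance from $VZ^\lambda$ to $\mathcal{E}(\Lambda')$ is less than $\varepsilon$;
\item $\Sigma(\lambda,\xi)\subset\Sigma(\lambda)+[-\varepsilon,\varepsilon]$ for every $(\lambda,\xi)\in\Lambda'$;
\item if $\{\lambda_1,\dots,\lambda_m\}$ is a circuit of $\Lambda$ and $(\lambda_i,\xi_i)\in\Lambda'$, then the vectors $(\lambda_i,\xi_i)$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Lambda$ has no circuit, take $V$ to be the identity and $\Lambda'=\Lambda$. Otherwise index the circuits by $c=1,\dots,N$, and let $\kappa_c,v_c$ be given by Lemma \ref{L:circuit}. Since $p/p'=p-1$, we can fix $\eta\in(0,1)$ with
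\begin{equation}
(1-\eta)p'\kappa_c>(1+\eta)p,\qquad c=1,\dots,N.
\label{gap}
\end{equation}
Fix $\varepsilon'\in(0,1)$ such that $\|Z^\lambda\|_p\,((1+\varepsilon')^N-1)<\varepsilon$ for every $\lambda\in\Lambda$.

\smallskip
\textit{Step 1: the polynomials.} Take $t$ so large that Lemma \ref{L:degree}, with $\eta$ and $\varepsilon'$, applies at $\pm t$ and at all the $\pm\kappa_ct$. For each $c$ and each $\lambda\in\Lambda$, choose a polynomial $P_{c,\lambda}$ such that
\begin{equation}
\big\|P_{c,\lambda}(G)-e^{it(v_c\cdot\lambda)G}\big\|_p<\varepsilon'.
\label{approx}
\end{equation}
By that lemma, we may require that every $H_\ell$ occurring in $P_{c,\lambda}$ satisfies
\begin{equation}
\begin{array}{ll}
\ell\geq(1-\eta)\frac{p'}{2}\kappa_c^2t^2 & \text{if }\lambda\text{ is the first element of the circuit }c,\\[4pt]
\ell\leq(1+\eta)\frac{p}{2}t^2 & \text{if }\lambda\text{ is another element of the circuit }c.
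\end{array}
\label{orders}
\end{equation}
There is no restriction when $\lambda$ is outside the circuit. Let $D$ bound the degrees of all these polynomials. The objects chosen so far stay fixed from now on.

\smallskip
\textit{Step 2: the automorphism.} For small $\delta>0$, choose disjoint cells $C_1,\dots,C_N\subset[-\delta,\delta]$ that miss all the $B_j$. The variables $G_c=G_{C_c}$ are independent and standard Gaussian. Put $\theta_j=t\sum_cv_{c,j}G_c$, and define
\[
W'(A)=\sum_{j=1}^de^{i\theta_j}W(A\cap B_j)+W\Big(A\setminus\bigcup_jB_j\Big).
\]
Conditionally on the restriction of $W$ to the complement of $\bigcup_jB_j$, the angles $\theta_j$ are constants. Hence $W'$ has the same law as $W$. The two measures agree on that complement, so the $\theta_j$, and then $W$, can be recovered from $W'$. Let $V\in\mathbb{A}$ send $W$ to $W'$. Then
\begin{equation}
VZ^\lambda=Z^\lambda\prod_{c=1}^Ne^{it(v_c\cdot\lambda)G_c}.
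\label{twist}
\end{equation}

We claim that $V^{-1}UV\to U$ in $\mathbb{M}$ as $\delta\to0$. It suffices to test this on pairs $Z^\mu,Z^{\mu'}$, where $\mu,\mu'$ are non-zero labels on a fixed frame each of whose cells either lies in some $B_j$ or misses them all. For small $\delta$, the $C_c$ miss this frame. Moreover $VZ^\mu=Z^\mu\exp(i\sum_ca_cG_c)$, with real numbers $a_c$ that depend on $\mu$ but not on $\delta$. By independence and Lemma \ref{L:labels}, $\langle U^nVZ^\mu,VZ^{\mu'}\rangle=0$ if $\mu\neq\mu'$, while
\[
\langle U^nVZ^\mu,VZ^\mu\rangle=\langle U^nZ^\mu,Z^\mu\rangle\,
\exp\Big(-\sum_c\frac{a_c^2}{\gamma(C_c)}\int_{C_c}(1-\cos2\pi nx)\,\gamma(dx)\Big).
\]
The exponential lies in $[0,1]$, and it tends to $1$ as $\delta\to0$ for each fixed $n$. The first factor does not depend on $\delta$, and it tends to $0$ as $|n|\to\infty$. The convergence is therefore uniform in $n$, which proves the claim. We now fix $\delta$ so that Point 1 holds and $ND\delta\leq\varepsilon$.

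\smallskip
\textit{Step 3: the new labels.} Partition each $C_c$ into small cells, and append all of these to the frame. Let $\Lambda'$ consist of the vectors $(\lambda,\xi^1,\dots,\xi^N)$, where $\lambda\in\Lambda$ and $\xi^c$ is a label on the partition of $C_c$ such that $H_{|\xi^c|}$ occurs in $P_{c,\lambda}$.

If the partitions are fine enough, Point 3 of Lemma \ref{L:labels} allows us to replace $P_{c,\lambda}(G_c)$ by a linear combination $g_{c,\lambda}$ of the corresponding $Z^{\xi^c}$, while keeping the strict inequality (\ref{approx}). The product $Z^\lambda\prod_cg_{c,\lambda}$ belongs to $\mathcal{E}(\Lambda')$. By independence, its $L^p$ distance from (\ref{twist}) is at most $\|Z^\lambda\|_p((1+\varepsilon')^N-1)$. This proves Point 2. An extension adds at most $ND$ steps, each of size at most $\delta$, which proves Point 3.

Finally, let $\{\lambda_1,\dots,\lambda_m\}$ be the circuit $c$, with relation $\sum_in_i\lambda_i=0$. Suppose that some extensions $(\lambda_i,\xi_i^1,\dots,\xi_i^N)\in\Lambda'$ are linearly dependent. By uniqueness they satisfy the same relation, so $\sum_in_i\xi_i^c=0$. The triangle inequality and (\ref{orders}) give
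\[
(1-\eta)\frac{p'}{2}\kappa_c^2t^2\leq|\xi_1^c|\leq\sum_{i\geq2}\frac{|n_i|}{|n_1|}\,|\xi_i^c|\leq\kappa_c(1+\eta)\frac{p}{2}t^2 .
\]
This contradicts (\ref{gap}), and proves Point 4.
\end{proof}

One application of Lemma \ref{L:step} may leave intact some relations that do not come from circuits. A dimension count shows that, for families of bounded size, finitely many applications remove these too.

\begin{proposition}
\label{P:free}Let $\Lambda$ be $p$-admissible, let $f_1,\dots,f_a\in\mathcal{E}(\Lambda)$, and let $O\supset\Sigma(\Lambda)$ be open. Let $k\geq1$, $\varepsilon>0$, and let $\mathcal{N}$ be an open neighborhood of $U$ in $\mathbb{M}$. Then there exist $V\in\mathbb{A}$, a $p$-admissible set $\Lambda'$ (odd if $\Lambda$ is odd) and $f_1',\dots,f_a'\in\mathcal{E}(\Lambda')$ such that
\[
V^{-1}UV\in\mathcal{N},\qquad\|Vf_i-f_i'\|_p<\varepsilon\quad(i\leq a),
\]
and $\Sigma(\Lambda')$ is a $k$-free subset of $O$.
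\end{proposition}

\begin{proof}
Subdivide the frame until every $\Sigma(\lambda)$ has diameter less than $1/(3k)$, and call the resulting set of labels $\Lambda_0$. Apply Lemma \ref{L:step} $k$ times in succession, obtaining $V_1,\dots,V_k$ and $\Lambda_1,\dots,\Lambda_k$.

At step $l$, use the neighborhood $(V_{l-1}\cdots V_1)\mathcal{N}(V_{l-1}\cdots V_1)^{-1}$, which contains $U$ by the preceding step. Choose the accuracies so that two further conditions hold. First, starting from $f_i^{(0)}=f_i$, there are $f_i^{(l)}\in\mathcal{E}(\Lambda_l)$ with $\|V_lf_i^{(l-1)}-f_i^{(l)}\|_p<\varepsilon/k$. Second, the displacements in Point 3 of the lemma add up to less than $1/(3k)$, and to less than the distance from $\Sigma(\Lambda)$ to $\T\setminus O$. Put $V=V_k\cdots V_1$, $\Lambda'=\Lambda_k$ and $f_i'=f_i^{(k)}$. Only $k$-freeness remains to be checked.

Suppose that $x_1,\dots,x_m\in\Sigma(\Lambda_k)$ satisfy (\ref{rel}), with $m\leq k$, $n_i\neq0$ and $\|x_i\pm x_j\|\geq1/k$ for $i\neq j$. Choose $\lambda_i^{(k)}\in\Lambda_k$ with $x_i\in\Sigma(\lambda_i^{(k)})$, and let $\lambda_i^{(l)}\in\Lambda_l$ be the label that it extends. If $\lambda_i^{(0)}=\pm\lambda_j^{(0)}$ for some $i\neq j$, then $\|x_i\mp x_j\|<1/k$, which is excluded. Hence, at every level $l$, the $m$ labels are distinct up to sign. Consider the spaces
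\[
R_l=\Big\{(q_1,\dots,q_m)\in\mathbb{Q}^m:\sum_iq_i\lambda_i^{(l)}=0\Big\},\qquad R_0\supset R_1\supset\dots\supset R_k .
\]
If $l<k$ and $R_l\neq\{0\}$, then the labels at level $l$ contain a circuit. Its relation belongs to $R_l$ but, by Point 4 of Lemma \ref{L:step}, not to $R_{l+1}$. Since $\dim R_0\leq k$, we conclude that $R_k=\{0\}$. On the other hand, $(n_1,\dots,n_m)\in R_k$ by Point 4 of Lemma \ref{L:labels}. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{T:process}\label{S:process}}

Fix a cell $C$. The quantile transform gives a variable $Y'=\varphi(G_C)$ with the law of $Y$, where $\varphi$ is odd (almost everywhere) if $Y$ is symmetric. Approximate $\varphi$ in Gaussian $L^p$ by a centered polynomial, chosen odd in the symmetric case. Point 3 of Lemma \ref{L:labels} then gives a set $\Lambda_0$ of non-zero labels, odd in the symmetric case, and $f_0\in\mathcal{E}(\Lambda_0)$ with $\|f_0-Y'\|_p<\varepsilon/2$.

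Choose exponents $p\leq p_1<p_2<\cdots$ tending to $r$. Let $V_0$ be the identity and $F_0=\T$. We construct $V_k\in\mathbb{A}$, sets $\Lambda_k$ of non-zero labels (odd in the symmetric case), variables $f_k\in\mathcal{E}(\Lambda_k)$ and compact neighborhoods $F_k$ of $\Sigma(\Lambda_k)$. With the notation
\[
T_k=V_k^{-1}UV_k,\qquad g_k=V_k^{-1}f_k,
\]
they will satisfy, for $k\geq1$,
\begin{equation}
d_1(T_k,T_{k-1})<2^{-k},\qquad\|g_k-g_{k-1}\|_{p_k}<2^{-k-1}\varepsilon,
\label{cauchy}
\end{equation}
and $F_k$ will be a $k$-free subset of $F_{k-1}$.

Suppose that stage $k-1$ is complete. The set $\Lambda_{k-1}$ is $p_k$-admissible. Apply Proposition \ref{P:free} to $f_{k-1}$, with exponent $p_k$, accuracy $2^{-k-1}\varepsilon$, the interior of $F_{k-1}$ as $O$, and
\[
\mathcal{N}=\{S\in\mathbb{M}:d_1(V_{k-1}^{-1}SV_{k-1},T_{k-1})<2^{-k}\}.
\]
This yields $V$, $\Lambda_k$ and $f_k$. Put $V_k=VV_{k-1}$, and let $F_k\subset F_{k-1}$ be a compact $k$-free neighborhood of $\Sigma(\Lambda_k)$. Since $\|g_k-g_{k-1}\|_{p_k}=\|f_k-Vf_{k-1}\|_{p_k}$, the bounds (\ref{cauchy}) hold.

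By completeness, $T_k$ converges to a mixing automorphism $T$. Each $g_k$ is centered and has moments of all orders. So (\ref{cauchy}) shows that $g_k$ converges in every $L^q$, $q<r$, to a centered variable $g$, and that $\|g-Y'\|_p<\varepsilon$.

For $l\geq k$, the measure $\sigma_{T_l,g_l}=\sigma_{U,f_l}$ is carried by the closed set $F_k$. As $l\to\infty$, its Fourier coefficients converge to those of $\sigma_{T,g}$. Hence $\sigma_{T,g}$ is carried by $F=\bigcap_kF_k$, which is compact and free. The set $K$ defined by (\ref{K}) is compact and independent.

Put $X_0=\Re(g)$. Since $\sigma_{T,\overline g}$ is the reflection of $\sigma_{T,g}$, the measure $\sigma_{T,X_0}$ is carried by $F\cup(-F)=K\cup(-K)$. It is Rajchman because $T$ is mixing. Points 2 and 3 follow from the corresponding properties of $g$, as $Y'$ is real. $\blacksquare$

\section{Proof of Theorem \ref{T:typical}\label{S:typical}}

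Let $\mathcal{X}$ be the closure in $\mathbb{M}$ of the conjugacy class of $U$. It is a non-empty complete metric space, and each $\mathbb{O}_k\cap\mathcal{X}$ is open in it by Lemma \ref{L:Gdelta}. We show that these sets are dense.

Let $\mathcal{N}$ be an open neighborhood in $\mathbb{M}$ of a conjugate $V_0^{-1}UV_0$. Put $a=k+1$, and choose $\varepsilon>0$ with $4\varepsilon^2<2^{-k-1}$. By Lemma \ref{L:labels}, there are a set $\Lambda$ of non-zero labels and $f_1,\dots,f_a\in\mathcal{E}(\Lambda)$ with $\|V_0u_i-f_i\|_2<\varepsilon$. Apply Proposition \ref{P:free} with $p=2$, $O=\T$ and the neighborhood $V_0\mathcal{N}V_0^{-1}$ of $U$. Then
\[
S=(VV_0)^{-1}U(VV_0)\in\mathcal{N}\cap\mathcal{X},\qquad\|VV_0u_i-f_i'\|_2<2\varepsilon\quad(i\leq a).
\]
Since $\sigma_{S,u_i}=\sigma_{U,VV_0u_i}$, inequality (\ref{mass}) gives
\[
\sigma_S(\T\setminus\Sigma(\Lambda'))\leq4\varepsilon^2+2^{-a}<2^{-k}.
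\]
The compact set $\Sigma(\Lambda')$ has a compact $k$-free neighborhood, so $S\in\mathbb{O}_k$. This proves the density.

By Baire's theorem and Lemma \ref{L:Gdelta}, there is a mixing automorphism $T\in\mathbb{I}$. We now use two known facts. The conjugacy class of any aperiodic automorphism is dense in $\mathbb{A}$ (Halmos \cite{Ha}). The conjugacy class of any mixing automorphism is dense in $(\mathbb{M},d_1)$ (Bashtanov \cite{Ba}). The set $\mathbb{I}$ is a $G_\delta$ by Lemma \ref{L:Gdelta}, and it contains the conjugacy class of $T$. Both assertions follow. $\blacksquare$

\section{The third and fourth moments\label{S:moments}}

It remains to prove Proposition \ref{P:moments}. Write $X_n=T^nX_0$, with $T$ ergodic. For a smooth function $\chi=\sum_n\widehat\chi(n)e(n\,\cdot)$ on $\T$, the operator $\chi(T)=\sum_n\widehat\chi(n)T^n$ is bounded on every $L^q$. The following fact is classical.

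\begin{lemma}
\label{L:product}Let $g_i\in L^{q_i}$, $i=1,\dots,m$, with $q_i\geq2$ and $\sum_i1/q_i\leq1$. Suppose that $\sigma_{T,g_i}$ is carried by a compact set $F_i$, and that $0\notin F_1+\dots+F_m$. Then $\E[g_1\cdots g_m]=0$.
\end{lemma}

\begin{proof}
Choose smooth functions $\chi_i$, equal to $1$ on $F_i$, such that the sum of their supports avoids $0$. Since $g_i=\chi_i(T)g_i$,
\[
\E\prod_ig_i=\sum_{n_1,\dots,n_m}\Big(\prod_i\widehat\chi_i(n_i)\Big)\,\E\prod_iT^{n_i}g_i ,
\]
and the series converges absolutely. The last expectation is unchanged when one integer is added to all the $n_i$. Moreover $\sum_l\prod_i\widehat\chi_i(n_i+l)$ is the value at $0$ of the convolution of the functions $e(-n_ix)\chi_i(x)$, which is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:moments}]
The set $K$ is totally disconnected and disjoint from $-K$. Partition it into compact sets $K_j$ of diameter at most $\delta$. Put $h_j=E_T(K_j)X_0$ and $h=\sum_jh_j$, so that $X_0=h+\overline h$. Each $h_j$ has the form $\chi(T)X_0$, and is therefore as integrable as $X_0$. By independence and Lemma \ref{L:product}, if $a+b\geq2$ and $X_0\in L^{a+b}$, then
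\begin{equation}
\E\big[h_{i_1}\cdots h_{i_a}\overline h_{j_1}\cdots\overline h_{j_b}\big]=0
\label{pair}
\end{equation}
unless $(j_1,\dots,j_b)$ is a rearrangement of $(i_1,\dots,i_a)$. So all finite odd moments vanish, which gives Point 1.

Now assume $X_0\in L^4$. Put $A=\sum_j|h_j|^2$, $\Delta=\sum_j|h_j|^4$ and $s=\E|h|^2=\E A$. By (\ref{pair}), $\E[|h|^2A]=\E A^2$. By Lemma \ref{L:product} with exponents $4,4,2$, the spectral measure of $|h_j|^2$ is carried by $K_j-K_j\subset[-\delta,\delta]$. Therefore
\[
\|A-s\|_2^2=\langle|h|^2-s,A-s\rangle\leq\big\|E_T([-\delta,\delta])(|h|^2-s)\big\|_2\,\|A-s\|_2 .
\]
By ergodicity, $A\to s$ in $L^2$ along a nested sequence of partitions with $\delta\to0$. Applying this conclusion to each piece of a fixed partition $\{K_l'\}$ of the sequence, we get $\limsup\E\Delta\leq\sum_l\sigma(K_l')^2$. As $\sigma$ is continuous, $\E\Delta\to0$.

If $m\geq2$ and $X_0\in L^{2m}$, then (\ref{pair}) gives
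\[
\E|h|^{2m}=\sum_{j_1,\dots,j_m}N(j_1,\dots,j_m)\,\E\prod_i|h_{j_i}|^2,
\]
where $N$ is the number of distinct rearrangements. It lies between $1$ and $m!$, and equals $m!$ when the indices are distinct. Hence
\begin{equation}
\E A^m\leq\E|h|^{2m},\qquad0\leq m!\,\E A^m-\E|h|^{2m}\leq m!\binom m2\E[A^{m-2}\Delta].
\label{mom}
\end{equation}
For $m=2$, passing to the limit gives $\E|h|^4=2s^2$. Thus $\E X_0^4=6\E|h|^4=3(2s)^2$, which is Point 2.

If all moments are finite, the first inequality in (\ref{mom}) bounds $A$, and hence $\Delta\leq A^2$, in every $L^q$. By uniform integrability, the second inequality gives $\E|h|^{2m}=m!\,s^m$. So $\E X_0^{2m}=(2m-1)!!\,(2s)^m$, and $X_0$ is Gaussian. The same argument applies to every real linear combination of the $X_n$, which proves Point 3.
\end{proof}

\textbf{Remark -- }Under (\ref{H}), moments of all orders below four do not imply Gaussianity, whereas moments of all orders do. We have not decided whether a single finite moment of order $p\geq4$ is enough. By Point 2 of Proposition \ref{P:moments}, a counterexample would have exactly the Gaussian fourth moment.

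\end{document}
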